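\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Global Dynamics of the Optimal Velocity Model via a Lyapunov Function Counting Traffic Jams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In simulations of the optimal velocity (OV) model on a circuit, unstable traffic separates into free and congested regions, and the developed jams may merge but do not multiply. Rigorous results on this behavior have concerned special solutions and their neighborhoods. We study all solutions of the model with its standard hyperbolic tangent OV function, for every number of vehicles, every density, and every sensitivity at which instability is possible. We show that the model satisfies a one-sided form of a Lax equation. As a result, the rotation number of an explicit product of $2\times2$ matrices is a Lyapunov function, and this function counts the jams. Every solution either converges to the uniform flow or reaches a fixed jam number $k\ge1$ in finite time. In the second case, the circuit splits into $2k$ alternately free and congested arcs that move upstream. On average only $O(k)$ vehicles lie in transition layers, however long the circuit is. We also give an explicit condition on large initial data, sharp with respect to the headways, that ensures convergence to the uniform flow. Finally, we obtain a Morse decomposition of the global attractor. Every level with two or more jams is unstable, while the one-jam level is asymptotically stable whenever the uniform flow is linearly unstable.
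\end{abstract}

\section{Introduction}\label{sec_intro}

Congestion can arise on a road that has no bottleneck. In the circuit experiment of \cite{Sugiyama08}, small fluctuations in an evenly spaced line of cars grew into a cluster that traveled against the traffic. A mathematical theory of this phenomenon should say which initial states produce jams, how many jams can appear, and what the traffic looks like afterwards. These questions concern all solutions of a nonlinear system with many degrees of freedom, so the construction of particular waves cannot settle them.

The standard microscopic description is the optimal velocity (OV) model of Bando et al.\ \cite{Bando95a,Bando95b}. For $N\ge2$ vehicles on a circuit of length $L$, it reads
\begin{equation}\label{eq_OV}
 \frac{d^2x_n}{d\tau^2}=a\Big(V(\Delta x_n)-\frac{dx_n}{d\tau}\Big),
 \qquad \Delta x_n=x_{n+1}-x_n,\quad x_{n+N}=x_n+L,
\end{equation}
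where $a>0$ is the sensitivity of the drivers and
\begin{equation}\label{eq_V}
 V(x)=\frac{V_0}{2}\big(\tanh(\beta(x-l))+M\big),\qquad V_0,\beta,l>0,\quad M\in\R .
\end{equation}
On a long circuit, the uniform flow is linearly unstable when $V'(L/N)>a/2$. Computations for this model and its delayed version show that the flow then separates into free and congested regions, that the resulting jams merge slowly, and that large perturbations can create jams even at linearly stable densities \cite{Bando95a,Gasser04,Orosz05}. The aim of this paper is to describe the solutions of (\ref{eq_OV}) and (\ref{eq_V}) for arbitrary initial data. Our only assumption is
\begin{itemize}
 \item[(A)] $0<a<\beta V_0=2\max V'$.
\end{itemize}
This is exactly the range in which the uniform flow is unstable for some $N$ and $L$. As usual, we do not impose positivity of the headways.

We first normalize the model. Set
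\[
 t=\frac{\beta V_0}{2}\tau,\quad h_n=\beta(\Delta x_n-l),\quad
 w_n=\frac{2}{V_0}\frac{dx_n}{d\tau}-M,\quad
 \g=\sqrt{\frac{a}{\beta V_0}},\quad b=\sqrt{1-\g^2}.
\]
Then $0<\g<1$ by (A), and (\ref{eq_OV}) becomes
\begin{equation}\label{eq_hw}
 \dot h_n=w_{n+1}-w_n,\qquad \dot w_n=2\g^2(v_n-w_n),\qquad v_n\equiv\tanh h_n,
\end{equation}
where the dot denotes $d/dt$ and all sequences are $N$-periodic. The phase space consists of the states $U=(h_n,w_n)_{n=1}^N$ with $\sum_nh_n=N\bar h$, where $\bar h=\beta(L/N-l)$. The only equilibrium is the uniform flow $U_*$, given by $h_n=\bar h$ and $w_n=\tanh\bar h$. The condition $V'(\Delta x_n)>a/2$ becomes $|v_n|<b$.

To a vehicle in the state $(h,w)$ we attach the matrix
\begin{equation}\label{eq_A}
 A(h,w)=\cosh h\begin{pmatrix}\g+\tanh h&-be^{-w/\g}\\ be^{w/\g}&\g-\tanh h\end{pmatrix}.
\end{equation}
It has determinant $1$ and positive trace, and hence no negative eigenvalue. Let $\mathbf e(\theta)=(\cos\theta,\sin\theta)^T$. The vector $A(h,w)\mathbf e(\theta)$ therefore has a unique argument $F(\theta;h,w)$ in $(\theta-\pi,\theta+\pi)$. Writing $F_n=F(\cdot\,;h_n,w_n)$, we define the \emph{jam number} of the state $U$ by
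\begin{equation}\label{eq_J}
 J(U)=\lim_{m\to\infty}\frac{(F_N\circ\cdots\circ F_1)^m(0)}{m\pi}.
\end{equation}
Thus $J$ is the mean number of half turns that a vector makes when it is carried once around the circuit. At the uniform flow it takes the value
\begin{equation}\label{eq_Jstar}
 J_*=\frac N\pi\arccos\min\Big\{1,\sqrt{\frac{a}{2V'(L/N)}}\Big\}.
\end{equation}
The classical stability criterion \cite{Bando95a} says that the Fourier mode $j$, $1\le j\le N/2$, is unstable if and only if $V'(L/N)\cos^2(\pi j/N)>a/2$. This is the inequality $j<J_*$. In particular, $U_*$ is linearly unstable exactly when $J_*>1$.

Our first result, on which all the others rest, is that $J$ is a Lyapunov function on the whole phase space.

\begin{theorem}\label{thm_1}
 The function $J$ is continuous, takes values in $[0,N]$, and is nonincreasing along every solution of (\ref{eq_hw}). Whenever $J$ is not an integer,
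 \begin{equation}\label{eq_decay}
  \dot J\le-\frac{b}{2\pi\g}\,\E,\qquad \E\equiv\sum_{n=1}^N(w_{n+1}-w_n)^2 .
 \end{equation}
\end{theorem}

Next, we explain in what sense $J$ counts jams. A \emph{dense group} is either a single vehicle with $v_n\le-\g$, or $\ell_0$ consecutive vehicles with $h_n\le0$ and $|w_n|\le2$. Here $\ell_0$ depends only on $\g$ (see Lemma~\ref{lem_run}). A \emph{sparse group} is defined by reversing the sign of $h_n$. We say that a state \emph{contains $k$ jams} if it has $2k$ disjoint groups that are alternately dense and sparse in cyclic order.

For a vehicle with $|v_n|\ge b$, put $\sigma_n=\arccosh(|v_n|/b)$. A set of consecutive vehicles is a \emph{free platoon} if its members satisfy
\begin{equation}\label{eq_platoon}
 v_n\ge b,\qquad w_m-w_n\le\g(\sigma_m+\sigma_n)\quad\text{for }m<n .
\end{equation}
That is, all headways are on the free side of the unstable range, and no vehicle approaches those ahead of it too quickly. A \emph{congested platoon} is defined by the same conditions for $(-h_n,-w_n)$.

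\begin{theorem}\label{thm_2}
 Let $k\ge1$. If $U$ contains $k$ jams, then $J(U)\ge k$. If the vehicles of $U$ can be divided into $2k$ platoons that are alternately free and congested, then $J\le k$ in a neighborhood of $U$. In particular, a solution that starts in this neighborhood never contains more than $k$ jams.
\end{theorem}

We now turn to the long-time behavior.

\begin{theorem}\label{thm_3}
 Every solution $U(t)$ of (\ref{eq_hw}) is bounded for $t\ge0$ and is of one of the following two types.
 \begin{itemize}
  \item[(I)] $U(t)\to U_*$ as $t\to\infty$.
  \item[(II)] $U(t)$ does not converge, and there is an integer $1\le k\le J(U(0))$ such that $J(U(t))=k$ for all large $t$.
 \end{itemize}
 If $J(U(0))<1$, the solution is of type (I). This is the case if initially all $v_n\ge b$, or all $v_n\le-b$, and
 \begin{equation}\label{eq_nojam}
  |w_m-w_n|\le\g(\sigma_m+\sigma_n)\quad\text{for all }m,n .
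 \end{equation}
 If $J(U(0))<J_*$, the solution is of type (II). If $J_*>1$, almost every solution is of type (II).
\end{theorem}

Since $J$ is continuous, a solution of type (II) with $k\ne J_*$ stays at a positive distance from $U_*$ for all $t\ge0$. If $J_*<1$, a solution converges to $U_*$ if and only if its jam number falls below $1$ at some time.

\begin{remark}\label{rem_1}
 Condition (\ref{eq_nojam}) does not involve $N$. It holds whenever $b\le w_n\le v_n$ for all $n$, because
 \[
  \g\sigma_n\ge\g\tanh\sigma_n=\g\sqrt{v_n^2-b^2}\,/v_n\ge(v_n^2-b^2)/v_n\ge v_n-b .
 \]
 Hence a flow in which every vehicle drives at its optimal velocity, with every headway on the free side of the unstable range, converges to $U_*$, however irregular it is. The number $b$ cannot be lowered here, since $J_*>1$ when $|\tanh\bar h|<b$ and $N$ is large. For equal headways with $|\tanh\bar h|>b$, (\ref{eq_nojam}) allows any velocities whose spread is at most $2\g\arccosh(|\tanh\bar h|/b)$. This is an explicit lower bound for the size of a perturbation that can create a persistent jam.
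\end{remark}

The next theorem shows that every solution of type (II) is a stop-and-go pattern. Its constants do not depend on $N$, $L$, $k$ or the solution.

\begin{theorem}\label{thm_4}
 There is $C>0$, depending only on $\g$, with the following property. For every solution of type (II) there are a time $t_0$ and integer-valued functions $X_j(t)$, $j\in\Z$, $t>t_0$, with $X_j\le X_{j+1}$ and $X_{j+2k}=X_j+N$, such that the arcs
 \[
  I_j(t)=\{n\in\Z\mid X_j(t)\le n<X_{j+1}(t)\}
 \]
 satisfy the following for all $t_1>t_0$ and $T>0$.
 \begin{itemize}
  \item[(i)] Each $X_j$ is nonincreasing, and $X_j(t_1+C)<X_j(t_1)$. Every vehicle passes through the arcs $I_j,I_{j+1},\ldots$ in succession.
  \item[(ii)] If $n\in I_j(t)$ for $t_1<t<t_1+T$, then
  \[
   (-1)^j\int_{t_1}^{t_1+T}w_n\,dt\ge bT-C .
  \]
  \item[(iii)] We have
  \[
   \int_{t_1}^{t_1+T}\sum_{n=1}^N\big\{(w_{n+1}-w_n)^2+(v_n-w_n)^2\big\}\,dt\le C(kT+N).
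  \]
  \item[(iv)] For $0<\e\le b$, let $m_\e(t)$ be the number of $n\in\{1,\ldots,N\}$ such that $(-1)^jv_n(t)<b-\e$, where $I_j(t)$ is the arc containing $n$. Then
  \[
   \int_{t_1}^{t_1+T}m_\e\,dt\le C\e^{-4}(kT+N).
  \]
 \end{itemize}
\end{theorem}

Thus the even arcs are free, the odd arcs are congested, and their boundaries move upstream. In the time average, all but $O(k)$ vehicles have nearly their optimal velocity and nearly the velocity of their leader. Up to the error $\e$, their headways also lie outside the unstable range, on the side prescribed by the arc. For example, let $J_*>1$ and start near any state made of one free and one congested platoon. By Theorems~\ref{thm_2} and \ref{thm_3}, the solution is of type (II) with $k=1$. It therefore settles into two phases, and the average number of vehicles in transition layers is bounded independently of $N$.

Finally, we describe the global attractor, which is the union of the orbits that are bounded for $t\in\R$. For an integer $k\ge1$, let $\M_k$ be the union of those on which $J\equiv k$. We exclude the Hopf bifurcation points, where $J_*$ is a positive integer.

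\begin{theorem}\label{thm_5}
 Assume that $J_*$ is not a positive integer.
 \begin{itemize}
  \item[(i)] The sets $\{U_*\},\M_1,\ldots,\M_N$ are compact and disjoint. Every solution bounded on $\R$ either lies in one of them, or tends to one of them as $t\to-\infty$ and to another, with smaller $J$, as $t\to\infty$.
  \item[(ii)] If $J_*>1$, then $\M_1$ is nonempty and asymptotically stable. It attracts every solution with $J(U(0))<\min\{2,J_*\}$.
  \item[(iii)] If $k\ge2$ and $\M_k$ is nonempty, then some solution bounded on $\R$ tends to $\M_k$ as $t\to-\infty$ and has $J<k$ for large $t$. In particular, $\M_k$ is unstable.
 \end{itemize}
\end{theorem}

Earlier analytical work on (\ref{eq_OV}) has mostly concerned particular solutions. Gasser, Sirito and Werner \cite{Gasser04} analyzed the Hopf bifurcations of the uniform flow and followed the branches numerically. Komatsu and Sasa \cite{Komatsu95} described jams near the critical sensitivity through a formal reduction to a perturbed modified KdV equation. Sugiyama and Yamada \cite{Sugiyama97} computed the jam for a step OV function. Ikeda and Miyaji \cite{IM26}, whose work is our starting point, constructed heteroclinic, homoclinic and periodic traveling waves for sufficiently steep OV functions. Their periodic wave consists of two layers and two nearly uniform parts. Theorem~\ref{thm_4} establishes an averaged form of this structure for arbitrary nonconvergent solutions, without any steepness assumption.

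Much less is known about general initial data. Critical perturbation amplitudes were studied by Kerner and Konh\"auser \cite{Kerner94} for a fluid model, and computed approximately by Helbing and Moussaid \cite{Helbing09} for a step OV function. Regions of attraction of a stable uniform flow were estimated by matrix inequalities in \cite{Gisolo22}. Cao, Gong and Keimer \cite{Cao26} proved convergence for a related model behind a leader with constant velocity. To our knowledge, no Lyapunov function on the whole phase space of (\ref{eq_OV}) was known under (A).

Our method draws on two classical ideas. The first is the spectral theory of integrable equations. The matrix (\ref{eq_A}) resembles the transfer matrices of Ablowitz and Ladik \cite{AL75}, and $J$ is a rotation number of the kind studied by Johnson and Moser \cite{JM82}. In traffic theory, integrable structure was used to find exact waves of Newell's delay model \cite{Whitham90,Igarashi99}. The second idea is to organize dissipative dynamics by a nonincreasing count of oscillations, as with Matano's lap number \cite{Matano82} and Mallet-Paret's Morse decomposition for delay equations \cite{MP88}. Those counts come from maximum principles or sign conditions on the feedback. The monotonicity of $J$ has a different origin. The OV model satisfies a Lax equation up to an error, and the error has a sign because the exponential function is convex.

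The paper proceeds as follows. In Section~\ref{sec_J}, we derive this identity (Lemma~\ref{lem_Lax}) and prove Theorems~\ref{thm_1} and \ref{thm_2}. In Section~\ref{sec_uniform}, we obtain bounds independent of $N$ and prove Theorem~\ref{thm_3}. In Section~\ref{sec_stop}, we define the arcs by means of an eigenvector of the matrix product, and prove Theorem~\ref{thm_4} through an entropy inequality valid inside each arc (Lemma~\ref{lem_entropy}). In Section~\ref{sec_connect}, we deform a state with several jams into a state with at most one, without exceeding its jam number. This leads to Theorem~\ref{thm_5}.

\section{Jam number}\label{sec_J}

This section is devoted to Theorems~\ref{thm_1} and \ref{thm_2}. We write $v=\tanh h$, $p=w/\g$, $p_n=w_n/\g$, $y_n=p_{n+1}-p_n$, and $\psi\wedge\phi=\det(\psi,\phi)$. We also set
\[
 A_n=A(h_n,w_n),\qquad P_n=A_{n+N-1}\cdots A_n,\qquad G_n=F_{n+N-1}\circ\cdots\circ F_n .
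\]

The function $F$ is smooth in all its arguments. It satisfies $\partial_\theta F=|A\mathbf e(\theta)|^{-2}>0$ and $F(\theta+\pi)=F(\theta)+\pi$. For an increasing homeomorphism $G$ of $\R$ that commutes with translation by $\pi$, we use the following standard facts \cite[Chapter 11]{KH95}.
\begin{itemize}
 \item[(R$_1$)] The limit $\varrho(G)=\lim_mG^m(\theta)/(m\pi)$ exists and is independent of $\theta$. It is continuous and nondecreasing in $G$, and it is invariant under conjugation by homeomorphisms of the same class.
 \item[(R$_2$)] Let $k\in\Z$. If $G(\theta)\le\theta+k\pi$ for one $\theta$, then $\varrho(G)\le k$, and likewise for the reverse inequalities. Moreover, $\varrho(G)=k$ if and only if $G(\theta)=\theta+k\pi$ for some $\theta$.
\end{itemize}
The maps $G_n$ are conjugate, so $J=\varrho(G_n)$ for every $n$. If $J\notin\Z$, then $P_n$ has no real eigenvector. It is then conjugate to a rotation, and $\tr P_n=2\cos\pi J$.

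We record three elementary properties of $F$. First, conjugation by the rotation through $\pi/2$ turns $A(h,w)$ into $A(-h,-w)$. Hence
\begin{equation}\label{eq_sym}
 F(\theta\pm\pi/2;-h,-w)=F(\theta;h,w)\pm\pi/2 .
\end{equation}
The change of sign $(h,w)\mapsto(-h,-w)$ also preserves (\ref{eq_hw}), with $\bar h$ replaced by $-\bar h$. We refer to these two facts as the \emph{symmetry}. Second, $F(\theta)-\theta$ has the sign of
\begin{equation}\label{eq_wedge}
 \mathbf e(\theta)\wedge A\mathbf e(\theta)=\cosh h\,\big(be^p\cos^2\theta+be^{-p}\sin^2\theta-v\sin2\theta\big).
\end{equation}
In particular,
\begin{equation}\label{eq_axis}
 F(j\pi/2)>j\pi/2\qquad(j\in\Z).
\end{equation}
Third, let $\theta=\arctan e^s$, $\psi=(1,e^s)^T$, $\psi^*=(-1,e^s)^T$ and $\xi=s-p$. Then
\begin{equation}\label{eq_decomp}
 A\psi=\cosh h\,\big\{(\g-b\sinh\xi)\psi+(b\cosh\xi-v)\psi^*\big\}.
\end{equation}
Since $\psi\wedge\psi^*>0$, we have $F(\theta)\le\theta$ if and only if $b\cosh\xi\le v$.

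By (\ref{eq_axis}) and $F(\theta)<\theta+\pi$, we have $0\le J\le N$. At $U_*$, all the $A_n$ coincide and have trace $2\g\cosh\bar h=2\sqrt{a/(2V'(L/N))}$. This gives (\ref{eq_Jstar}).

We now introduce
\[
 B(w)=\g\begin{pmatrix}w&-be^{-w/\g}\\ be^{w/\g}&-w\end{pmatrix},\qquad B_n=B(w_n),\qquad R(y)=e^y-1-y\ge0 .
\]

\begin{lemma}\label{lem_Lax}
 We have $\partial_hA=B'(w)A$. Along every solution of (\ref{eq_hw}),
 \begin{equation}\label{eq_Lax}
  \dot A_n=(B_{n+1}-D_n)A_n-A_nB_n,\qquad
  D_n=\begin{pmatrix}0&-d_n^-\\ d_n^+&0\end{pmatrix},\quad d_n^\pm=\g be^{\pm p_n}R(\pm y_n).
 \end{equation}
 Moreover, $\sqrt{d_n^+d_n^-}\ge b(w_{n+1}-w_n)^2/(2\g)$.
\end{lemma}

\begin{proof}
 Let
 \[
  S=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad K=\begin{pmatrix}0&-e^{-p}\\e^p&0\end{pmatrix},\qquad Q=\g I+bK .
 \]
 Then $S^2=I$, $K^2=-I$, $SK=-KS$ and $\partial_pK=KS$. Since $\g^2+b^2=1$, we also have $QSQ=S$. In this notation,
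 \[
  A=(\cosh h)Q+(\sinh h)S,\qquad B=\g(wS+bK),\qquad B'=QS .
 \]
 Hence $B'A=(\cosh h)S+(\sinh h)Q=\partial_hA$. Furthermore,
 \[
  BA-AB=2\g b\cosh h\,(v-w)KS=2\g^2(v-w)\,\partial_wA .
 \]
 It follows from (\ref{eq_hw}) that
 \[
  \dot A_n=\big\{B(w_n)+(w_{n+1}-w_n)B'(w_n)\big\}A_n-A_nB_n .
 \]
 The matrix in braces is the first-order Taylor polynomial of $B$ at $w_n$, evaluated at $w_{n+1}$, and the remainder is $D_n$. This proves (\ref{eq_Lax}). Finally, $R(y)=y^2\int_0^1(1-s)e^{sy}ds$, so $R(y)R(-y)\ge y^4/4$ by the Cauchy--Schwarz inequality.
\end{proof}

We rewrite (\ref{eq_Lax}) in terms of angles. The argument of a solution of $\dot\psi=B_n\psi$ satisfies $\dot\theta=f_n(\theta)\equiv f(\theta,w_n)$, where
\begin{equation}\label{eq_f}
 f(\theta,w)=\mathbf e(\theta)\wedge B(w)\mathbf e(\theta)=\g\big(be^p\cos^2\theta+be^{-p}\sin^2\theta-w\sin2\theta\big).
\end{equation}
By (\ref{eq_Lax}), the vector $\phi=A_n\psi$ satisfies $\dot\phi=(B_{n+1}-D_n)\phi$. Therefore
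\[
 \partial_tF_n+f_n\,\partial_\theta F_n=f_{n+1}(F_n)-\big(d_n^+\cos^2F_n+d_n^-\sin^2F_n\big).
\]
Composing $N$ of these relations and using $\partial_\theta F_n>0$, we obtain
\begin{equation}\label{eq_G}
 \partial_tG_n+f_n\,\partial_\theta G_n\le f_n(G_n),
\end{equation}
with strict inequality for all $\theta$ whenever $\E>0$. Similarly, the terms containing $B_n$ cancel in the derivative of the trace, which gives
\begin{equation}\label{eq_trace}
 \frac{d}{dt}\tr P_1=-\sum_{n=1}^N\tr(D_nP_{n+1})
 =\sum_{n=1}^N\big\{d_n^-(P_{n+1})_{21}-d_n^+(P_{n+1})_{12}\big\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_1}]
 Continuity follows from (R$_1$). Let $\Phi_t$ be the solution map of $\dot\theta=f(\theta,w_1(t))$ from time $0$ to time $t$. It commutes with translation by $\pi$. Put
 \begin{equation}\label{eq_Gtilde}
  \tilde G_t=\Phi_t^{-1}\circ G_1(t,\cdot)\circ\Phi_t .
 \end{equation}
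 By (\ref{eq_G}), $\partial_t\tilde G_t\le0$, with strict inequality whenever $\E>0$. Hence $J=\varrho(\tilde G_t)$ is nonincreasing.

 Suppose that $j<J<j+1$ for an integer $j$. By (R$_2$), $j\pi<G_n(\theta)-\theta<(j+1)\pi$ for all $n$ and $\theta$. Taking $\theta=0$ and $\theta=\pi/2$, we find $(-1)^j(P_n)_{21}>0>(-1)^j(P_n)_{12}$. In addition,
 \[
  -(P_n)_{12}(P_n)_{21}=1-(P_n)_{11}(P_n)_{22}\ge1-(\tr P_n)^2/4=\sin^2\pi J .
 \]
 Thus (\ref{eq_trace}) and the inequality of arithmetic and geometric means yield
 \[
  -2\pi|\sin\pi J|\,\dot J=(-1)^j\frac d{dt}\tr P_1\ge2|\sin\pi J|\sum_{n=1}^N\sqrt{d_n^+d_n^-}.
 \]
 Now (\ref{eq_decay}) follows from Lemma~\ref{lem_Lax}.
\end{proof}

The following lemma is used both in Theorem~\ref{thm_2}, where we take $\ell_0=\ell(b)$, and in Section~\ref{sec_stop}.

\begin{lemma}\label{lem_run}
 Let $0<\e\le b$ and $\ell=\ell(\e)=\lceil5e^{4/\g}/\e\rceil$. If $v_m\le b-\e$ and $|w_m|\le2$ for $n\le m<n+\ell$, then $F_{n+\ell-1}\circ\cdots\circ F_n(0)\ge\pi/2$.
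\end{lemma}

\begin{proof}
 Let $0\le\theta\le\pi/2$. Since $0\le\sin2\theta\le e^p\cos^2\theta+e^{-p}\sin^2\theta$, formula (\ref{eq_wedge}) gives $\mathbf e(\theta)\wedge A_m\mathbf e(\theta)\ge\e e^{-2/\g}\cosh h_m$. Also $|A_m\mathbf e(\theta)|\le3e^{2/\g}\cosh h_m$. Hence $F_m(\theta)-\theta\ge\e e^{-4/\g}/3$. The angle thus reaches $\pi/2$ in at most $\ell$ steps, and by (\ref{eq_axis}) it cannot fall back.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_2}]
 If $v_n\le-\g$, the first column of $A_n$ shows that $F_n(0)\ge\pi/2$. Together with Lemma~\ref{lem_run}, this shows that every dense group maps $[0,\infty)$ into $[\pi/2,\infty)$. By the symmetry, every sparse group maps $[\pi/2,\infty)$ into $[\pi,\infty)$. By (\ref{eq_axis}), every vehicle maps each half line $[j\pi/2,\infty)$ into itself. If $U$ contains $k$ jams and $n$ is the rear vehicle of a dense group, we conclude that $G_n(0)\ge k\pi$. Hence $J\ge k$.

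 Next, consider a free platoon $n_1\le n\le n_2$. Put
 \[
  s_n=\max_{n_1\le m\le n}(p_m-\sigma_m),\qquad\vartheta_n=\arctan e^{s_n}\in(0,\pi/2).
 \]
 The sequence $\vartheta_n$ is nondecreasing, and $|s_n-p_n|\le\sigma_n$ by (\ref{eq_platoon}). Thus $F_n(\vartheta_n)\le\vartheta_n$ by (\ref{eq_decomp}). By induction, $F_{n_2}\circ\cdots\circ F_{n_1}(0)\le\vartheta_{n_2}<\pi/2$. By the symmetry, a congested platoon maps $\pi/2$ to a number less than $\pi$. For $2k$ alternating platoons, we obtain $G_{n_1}(0)<k\pi$. This inequality persists near $U$ and implies $J\le k$. The last assertion follows from Theorem~\ref{thm_1}.
\end{proof}

\section{Uniform flow}\label{sec_uniform}

Here we prove Theorem~\ref{thm_3}. The vector field in (\ref{eq_hw}) is globally Lipschitz and real analytic, so all solutions are defined and analytic on $\R$. Invariant sets are understood to be nonempty and invariant in both time directions.

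We begin with a bound on the headways. Where $V'\le a/4$, the model is cooperative after a standard change of variables (see, e.g., \cite{FIM12}). We apply this change of variables to extreme headways only.

\begin{lemma}\label{lem_bound}
 The forward orbit of any compact set is bounded. There is $H>0$, depending only on $\g$, such that $|h_n|\le H$ and $|w_n|\le1$ on every compact invariant set other than $\{U_*\}$.
\end{lemma}

\begin{proof}
 The second equation in (\ref{eq_hw}) gives $|w_n(t)|\le1+|w_n(0)|e^{-2\g^2t}$ for $t\ge0$. Thus $|w_n|\le1$ on compact invariant sets. For initial data in a compact set, $|w_n|\le2$ holds after a fixed time, and we assume this from now on. Put $z_n=h_n+\dot h_n/\g^2$. Then $|z_n-h_n|\le4/\g^2$ and
 \[
  \dot h_n=\g^2(z_n-h_n),\qquad\dot z_n=2(v_{n+1}-v_n)-\g^2(z_n-h_n).
 \]
 Choose $H>4/\g^2$ with $2\sech^2(H-4/\g^2)\le\g^2$. Let $m=\max_n\max\{h_n,z_n\}$, and suppose that $m\ge H$. If $h_n=m$, then $\dot h_n=\g^2(z_n-m)\le0$. If $z_n=m$, then $H-4/\g^2\le h_n\le m$. Hence $2(\tanh m-v_n)\le\g^2(m-h_n)$, and
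 \[
  \dot z_n\le2(v_{n+1}-\tanh m)\le0 .
 \]
 Therefore $\max\{m,H\}$ is nonincreasing. Together with the symmetry, this proves the first claim.

 Suppose that the maximum $m^*$ of $m$ over a compact invariant set exceeds $H$. At a point where it is attained, every $h_n$ or $z_n$ equal to $m^*$ has zero time derivative. By the relations above, $h_n=m^*$ implies $z_n=m^*$, and $z_n=m^*$ implies $h_{n+1}=m^*$. So all $h_n$ equal $m^*$, and $m^*=\bar h$. On the whole set we then have $h_n\le\bar h$, and thus $h_n=\bar h$ for all $n$. Boundedness for $t\le0$ forces $w_n=\tanh\bar h$, so the set is $\{U_*\}$. The lower bound follows from the symmetry.
\end{proof}

Suppose that $\E$ vanishes on a time interval. Then it vanishes identically, by analyticity. By (\ref{eq_hw}) all $v_n$ coincide, so $h_n\equiv\bar h$ and $U(t)\to U_*$. If such a solution is bounded on $\R$, it equals $U_*$.

\begin{lemma}\label{lem_level}
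 If $J$ is constant on a compact invariant set and its value is not a positive integer, then this set is $\{U_*\}$.
\end{lemma}

\begin{proof}
 If the value is not an integer, (\ref{eq_decay}) gives $\E\equiv0$. Suppose that $J=0$. By (\ref{eq_axis}) and (R$_2$), we have $0<G_n(\theta)-\theta<\pi$ for $\theta=0,\pi/2$. Thus $(P_n)_{21}>0>(P_n)_{12}$. By (\ref{eq_trace}), $\tr P_1$ is nondecreasing along orbits, and its derivative is positive when $\E>0$. On the orbit through a maximum point of $\tr P_1$, we therefore have $\E=0$ for $t\ge0$, so this point is $U_*$. The same argument for $t\le0$ applies to a minimum point. Hence $\tr P_1$ is constant on the set, and again $\E\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_3}]
 By Lemma~\ref{lem_bound}, the $\omega$-limit set of a solution is compact and invariant. On it, $J$ equals $\lim_{t\to\infty}J(U(t))$. Assume that the solution is not of type (I). Then it does not converge, and by Lemma~\ref{lem_level} the limit of $J$ is an integer $k\ge1$. If $J(U(t))>k$ for all $t$, then (\ref{eq_decay}) holds for large $t$, so $\int_0^\infty\E\,dt<\infty$. This makes $\E$ vanish on the $\omega$-limit set, which is a contradiction. Hence the solution is of type (II). The statements for $J(U(0))<1$ and $J(U(0))<J_*$ follow from Theorem~\ref{thm_1}.

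 Suppose that all $v_n\ge b$ and that (\ref{eq_nojam}) holds. The intervals $[p_n-\sigma_n,p_n+\sigma_n]$ intersect pairwise, so they have a common point $s$. By (\ref{eq_decomp}), $F_n(\theta)\le\theta$ for $\theta=\arctan e^s$ and all $n$. Hence $J=0$. The case $v_n\le-b$ follows from the symmetry.

 Finally, let $J_*>1$, so that $U_*$ has an unstable eigenvalue. By the center-stable manifold theorem \cite[Theorem III.7]{Shub87}, the points whose forward orbits stay close to $U_*$ lie in a $C^1$ submanifold of positive codimension. The initial data of type (I) lie in the union of its preimages under the time-$m$ maps, $m=1,2,\ldots$. This union has measure zero.
\end{proof}

\section{Stop-and-go solution}\label{sec_stop}

We now prove Theorem~\ref{thm_4}. Fix a solution of type (II). By Lemma~\ref{lem_bound}, we can choose $t_0$ such that
\begin{equation}\label{eq_t0}
 J=k,\qquad|h_n|\le H+1,\qquad|w_n|\le2\qquad\text{for }t\ge t_0 .
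\end{equation}
In this section, $c$ and $C$ denote positive constants that depend only on $\g$.

\begin{lemma}\label{lem_Floquet}
 There are smooth functions $\theta_n^\pm(t)$, $n\in\Z$, $t>t_0$, such that
 \[
  \theta^\pm_{n+1}=F_n(\theta_n^\pm),\qquad\theta^\pm_{n+N}=\theta_n^\pm+k\pi,\qquad
  \theta_n^-<\theta_n^+<\theta_n^-+\pi,
 \]
 and $\dot\theta_n^+\ge f_n(\theta_n^+)$, $\dot\theta_n^-\le f_n(\theta_n^-)$.
\end{lemma}

\begin{proof}
 Since $\E$ vanishes on no interval, the map $\tilde G_t$ in (\ref{eq_Gtilde}) is strictly decreasing in $t$. By (R$_2$), the function $\tilde G_t(\theta)-\theta-k\pi$ has a zero for each $t\ge t_0$. Comparing with an earlier and a later time, we see that it takes both signs for each $t>t_0$. The same is then true of $G_1(\theta)-\theta-k\pi$. Thus the quadratic form $\psi\wedge P_1\psi$ is indefinite, and $P_1$ has two distinct real eigenvalues with product $1$.

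 The two eigenlines depend smoothly on $t$. Let $\theta_1^+$ be a continuous argument of the eigenline whose eigenvalue has modulus less than $1$. Let $\theta_1^-\in(\theta_1^+-\pi,\theta_1^+)$ be an argument of the other. Define $\theta_n^\pm$ for $n\in\Z$ by the recursion. By (R$_2$), $G_n(\theta_n^\pm)=\theta_n^\pm+k\pi$. Moreover, $\partial_\theta G_n>1$ at $\theta_n^+$ and $\partial_\theta G_n<1$ at $\theta_n^-$. Differentiating the last equation in $t$ and using (\ref{eq_G}), we obtain
 \[
  \big(\partial_\theta G_n(\theta_n^\pm)-1\big)\big(\dot\theta_n^\pm-f_n(\theta_n^\pm)\big)\ge0,
 \]
 which completes the proof.
\end{proof}

We write $\theta_n=\theta_n^+$ and define
\[
 q_n(t)=\lfloor2\theta_n(t)/\pi\rfloor,\qquad X_j(t)=\min\{n\mid q_n(t)\ge j\}.
\]
By (\ref{eq_axis}) and $F_n(\theta)<\theta+\pi$, we have $q_n\le q_{n+1}\le q_n+2$. Also $q_{n+N}=q_n+2k$. Hence $X_{j+2k}=X_j+N$ and $I_j=\{n\mid q_n=j\}$. Since $f_n>0$ on $(\pi/2)\Z$, the function $\theta_n(t)$ crosses this set only upward and transversally. Thus $q_n(t)$ is nondecreasing with isolated unit jumps, and $X_j(t)$ is nonincreasing.

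On an open time interval where $q_n$ is constant and even, put
\[
 u_n=be^{p_n}\cot\theta_n\in(0,\infty),\qquad\mu_n=\g-v_n+u_n .
\]
The second component of $A_n\mathbf e(\theta_n)$ is $\mu_n\cosh h_n\sin\theta_n$. From $\dot\theta_n\ge f_n(\theta_n)$ and $\dot p_n=2\g(v_n-w_n)$, we obtain the Riccati inequality
\begin{equation}\label{eq_Riccati}
 \dot u_n\le-\g(u_n^2-2v_nu_n+b^2)=-\g(\mu_n^2-2\g\mu_n+1-v_n^2).
\end{equation}
When $q_n$ is odd, we use the same quantities formed from $(-h,-w,\theta-\pi/2)$. By the symmetry, it suffices to argue in the even case.

\begin{proof}[Proof of Theorem~\ref{thm_4} (i) and (ii)]
 We start with (ii). Let $q_n$ be constant and even on $(t_1,t_2)$, where $t_2=t_1+T$. We may assume $T>2$. By (\ref{eq_Riccati}), $\dot u_n\le-\g u_n^2/2$ when $u_n\ge4$. Hence $u_n(t_1+1)\le\max\{4,2/\g\}$. Likewise, $\dot u_n\le-\g b^2/2$ when $u_n\le b^2/4$. Since $u_n$ remains positive before $t_2$, this gives $u_n(t_2-1)\ge\g b^2/4$. Now integrate
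 \[
  \frac d{dt}\log u_n\le2\g v_n-\g\Big(u_n+\frac{b^2}{u_n}\Big)\le2\g(v_n-b)
 \]
 over $(t_1+1,t_2-1)$. We find $\int_{t_1}^{t_2}v_n\,dt\ge bT-C$. As $v_n-w_n=\dot w_n/(2\g^2)$ has a bounded integral, (ii) follows.

 For (i), suppose that $X_j=n+1$ throughout a time interval. Then $q_n\in\{j-2,j-1\}$ and $q_{n+1}\in\{j,j+1\}$. The interval thus splits into at most three subintervals on which both are constant. Let $T$ be the length of one of them. If $q_{n+1}=q_n+1$, then (ii) shows that $h_n$ changes by at least $2bT-C$ in absolute value. Hence $T\le C$ by (\ref{eq_t0}). If $q_{n+1}=q_n+2$, with $q_n$ even, then $\sin\theta_n$ and $\sin\theta_{n+1}$ have opposite signs. Therefore $\mu_n<0$, and so $0<u_n<1$. Moreover, (\ref{eq_Riccati}) gives $\dot u_n\le-\g\sech^2(H+1)$. Again $T\le C$. This proves $X_j(t_1+C)<X_j(t_1)$. It follows that $q_n(t)\to\infty$ for each $n$, and (i) holds.
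\end{proof}

Next, we bound the rate at which vehicles change arcs. By (\ref{eq_axis}), (\ref{eq_t0}) and compactness, there is $0<\rho<\pi/8$, depending only on $\g$, such that
\begin{equation}\label{eq_rho}
 F_n(j\pi/2-\rho)>j\pi/2+\rho\qquad(j,n\in\Z,\ t\ge t_0).
\end{equation}

\begin{lemma}\label{lem_jumps}
 The total number of jumps of $q_1,\ldots,q_N$ in $(t_1,t_1+T]$ is at most $C(kT+N)$.
\end{lemma}

\begin{proof}
 Fix a smooth nondecreasing function $g$ with $g(0)=0$ and $g(\theta+\pi/2)=g(\theta)+1$, whose derivative is supported within distance $\rho$ of $(\pi/2)\Z$. By (\ref{eq_rho}), for each $j$ there is at most one $n$ with $|\theta_n^--j\pi/2|\le\rho$. Hence $g'(\theta_n^-)\ne0$ for at most $2k$ indices in a period. By Lemma~\ref{lem_Floquet},
 \[
  \frac d{dt}\sum_{n=1}^Ng(\theta_n^-)\le\sum_{n=1}^Ng'(\theta_n^-)f_n(\theta_n^-)\le Ck .
 \]
 Since $|g(\theta_n^-)-q_n|\le4$ and $q_n$ is nondecreasing, the lemma follows.
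\end{proof}

We call vehicle $n$ \emph{interior} at time $t$ if $q_{n-1}=q_n=q_{n+1}=q_{n+2}$. Because $\sum_{n=1}^N(q_{n+2}-q_{n-1})=6k$, at most $6k$ vehicles in a period are not interior. For an interior vehicle with even $q_n$, we define
\[
 \eta_n=\log(\mu_n\cosh h_n)+\g h_n ,
\]
and for odd $q_n$ we use the symmetry as before. The next lemma is a dissipative counterpart of the conservation laws that one derives from the Riccati equation of an integrable system.

\begin{lemma}\label{lem_entropy}
 While vehicle $n$ is interior, we have $c\le u_n,u_{n+1}\le C$, $|\eta_n|\le C$, and
 \begin{equation}\label{eq_entropy}
  \dot\eta_n\le\g(u_{n+1}-u_n)-c(w_{n+1}-w_n)^2 .
 \end{equation}
\end{lemma}

\begin{proof}
 By (\ref{eq_rho}), both $\theta_n$ and $\theta_{n+1}$ are at distance more than $\rho$ from $(\pi/2)\Z$. This bounds $u_n$ and $u_{n+1}$. It also shows that
 \[
  \mu_n\cosh h_n=|A_n\mathbf e(\theta_n)|\,\frac{\sin\theta_{n+1}}{\sin\theta_n}
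 \]
 lies between two positive constants, so $|\eta_n|\le C$. The relation $\theta_{n+1}=F_n(\theta_n)$ reads
 \begin{equation}\label{eq_rec}
  e^{-y_n}u_{n+1}=\frac{(\g+v_n)u_n-b^2}{\mu_n}=\g+v_n-\frac{1-v_n^2}{\mu_n}.
 \end{equation}
 Since $\dot h_n=\g y_n$, we have $\dot v_n=\g y_n(1-v_n^2)$. Using (\ref{eq_Riccati}) and then (\ref{eq_rec}), we obtain
 \[
  \frac{\dot\mu_n}{\mu_n}\le-\g\Big(\mu_n-2\g+(1+y_n)\frac{1-v_n^2}{\mu_n}\Big)
  =-\g\big(u_n+y_n(\g+v_n)-(1+y_n)e^{-y_n}u_{n+1}\big).
 \]
 The derivative of $\log\cosh h_n+\g h_n$ is $\g y_n(\g+v_n)$. Therefore
 \[
  \dot\eta_n\le\g(u_{n+1}-u_n)-\g e^{-y_n}R(y_n)u_{n+1}.
 \]
 As $|y_n|\le4/\g$, we have $e^{-y_n}R(y_n)\ge cy_n^2$. This proves (\ref{eq_entropy}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_4} (iii) and (iv)]
 Let $\Psi(t)$ be the sum of $\eta_n$ over the interior vehicles of one period. Then $|\Psi|\le CN$. These vehicles form at most $6k$ blocks, and the terms $u_{n+1}-u_n$ telescope within each block. The remaining vehicles contribute at most $Ck$ to $\E$. Between the jump times, (\ref{eq_entropy}) therefore gives
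 \[
  \dot\Psi\le Ck-c\,\E .
 \]
 A jump of one $q_m$ affects at most four terms of $\Psi$, and so changes $\Psi$ by at most $C$. Integrating and applying Lemma~\ref{lem_jumps}, we obtain $\int_{t_1}^{t_1+T}\E\,dt\le C(kT+N)$. Furthermore, (\ref{eq_hw}) and $|\dot v_n|\le|w_{n+1}-w_n|$ imply
 \[
  \frac d{dt}(v_n-w_n)^2\le-2\g^2(v_n-w_n)^2+\frac{1}{2\g^2}(w_{n+1}-w_n)^2 .
 \]
 Summing over $n$ and integrating, we obtain (iii). By the triangle inequality, the same bound holds for the time integral of $\E_v\equiv\sum_{n=1}^N(v_{n+1}-v_n)^2$.

 For (iv), let $\ell=\ell(\e/2)\le C/\e$. Suppose that $q_n$ is even and $v_n<b-\e$. By Lemma~\ref{lem_run}, either $q_{n+\ell}>q_n$, or $v_m>b-\e/2$ for some $n<m<n+\ell$. In the second case, the Cauchy--Schwarz inequality gives
 \[
  \sum_{m=n}^{n+\ell-1}(v_{m+1}-v_m)^2\ge\frac{\e^2}{4\ell}.
 \]
 By the symmetry, the same alternative holds for odd $q_n$. Since $\sum_{n=1}^N(q_{n+\ell}-q_n)=2k\ell$, we conclude that $m_\e\le2k\ell+4\ell^2\e^{-2}\E_v$. Integration in time completes the proof.
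\end{proof}

\section{Connecting solution}\label{sec_connect}

It remains to prove Theorem~\ref{thm_5}. Assume that $J_*$ is not a positive integer, and denote the flow of (\ref{eq_hw}) by $\varphi_t$.

\begin{proof}[Proof of Theorem~\ref{thm_5} (i) and (ii)]
 Each $\M_k$ is bounded by Lemma~\ref{lem_bound} and closed by continuity, and it does not contain $U_*$. Consider a solution bounded on $\R$. The function $J$ is constant on its $\alpha$-limit set and on its $\omega$-limit set. By Lemma~\ref{lem_level}, each of these sets is $\{U_*\}$ or lies in some $\M_k$. If the two constants agree, then $J$ is constant on the closure of the orbit, and the same conclusion holds for this closure. Otherwise, the first constant is the larger. This proves (i).

 Let $J_*>1$ and $\mathcal O=\{J<\min\{2,J_*\}\}$. This set is open and contains $\M_1$. It is nonempty by Theorem~\ref{thm_2}: take equal velocities and $h_2=\cdots=h_N$ large, so that $h_1$ is large and negative. The $\omega$-limit set of a nonempty compact subset of $\mathcal O$ is compact, invariant and contained in $\mathcal O$. By (i), it lies in $\M_1$. Hence $\M_1$ is nonempty and attracts every compact subset of $\mathcal O$ uniformly. In particular, it attracts a neighborhood of itself uniformly, and so it is asymptotically stable.
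\end{proof}

For (iii), we need to remove jams without increasing the jam number above $k$. We first treat a single vehicle.

\begin{lemma}\label{lem_one}
 Let $\theta\notin(\pi/2)\Z$. Every $(h,w)\in\R^2$ can be joined to a point where $F(\theta;\cdot,\cdot)\le\theta$ by a continuous path along which $F(\theta;\cdot,\cdot)$ does not increase.
\end{lemma}

\begin{proof}
 By the symmetry, we may assume $0<\theta<\pi/2$. We use the notation of (\ref{eq_decomp}). If $Y\equiv b\cosh\xi-v\le0$, there is nothing to prove. Otherwise, for $0\le\lambda\le1$ define $\xi_\lambda$ and $v_\lambda$ by
 \[
  \sinh\xi_\lambda=\lambda\sinh\xi,\qquad v_\lambda=b\cosh\xi_\lambda-\lambda Y=b\sqrt{1+\lambda^2\sinh^2\xi}-\lambda Y .
 \]
 The function $v_\lambda$ is convex in $\lambda$ and has the end values $b$ and $v$, so $v_\lambda<1$. Also $v_\lambda\ge\lambda v>-1$. Hence $\tanh h_\lambda=v_\lambda$ and $w_\lambda=\g(s-\xi_\lambda)$ define a path of states. By (\ref{eq_decomp}),
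 \[
  \frac{A(h_\lambda,w_\lambda)\psi}{\cosh h_\lambda}=\lambda\,\frac{A(h,w)\psi}{\cosh h}+(1-\lambda)\g\psi .
 \]
 As $\lambda$ decreases from $1$ to $0$, the argument of this vector decreases from $F(\theta;h,w)$ to $\theta$.
\end{proof}

To deform the whole state, we must keep $\sum_nh_n$ fixed. We do this by choosing a time at which the headway of one vehicle has no effect on the relevant angle.

\begin{lemma}\label{lem_path}
 If $\M_k$ is nonempty, then some point of $\M_k$ can be joined to a state with $J\le1$ by a continuous path in the phase space along which $J\le k$.
\end{lemma}

\begin{proof}
 A solution in $\M_k$ is of type (II). Let $\theta_n(t)$ be as in Section~\ref{sec_stop}, so that $\theta_{N+1}(t)\to\infty$. By (\ref{eq_f}), $\partial_wf(\theta,w)$ is positive for $\theta\in\pi\Z$ and negative for $\theta\in\pi/2+\pi\Z$. Hence $\partial_wf(\theta_{N+1},w_N)=0$ at some time, which we now fix. Then $\theta_1=\theta_{N+1}-k\pi$ is not in $(\pi/2)\Z$, and $\mathbf e(\theta_{N+1})$ is an eigenvector of $B'(w_N)$. By Lemma~\ref{lem_Lax}, $A(h,w_N)=e^{(h-h_N)B'(w_N)}A_N$. Therefore
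 \begin{equation}\label{eq_free}
  F(\theta_N;h,w_N)=\theta_1+k\pi\qquad\text{for all }h\in\R .
 \end{equation}

 We keep $w_N$ fixed, let $h_N$ be determined by $\sum_nh_n=N\bar h$, and deform the vehicles $1,\ldots,N-1$ one after another. Put $\vartheta_1=\theta_1$. At step $n$, we apply Lemma~\ref{lem_one} to vehicle $n$ and the angle $\vartheta_n$. We denote the final value of $F_n(\vartheta_n)$ by $\vartheta_{n+1}$, so that $\vartheta_{n+1}\le\vartheta_n$. By (\ref{eq_axis}), all the $\vartheta_n$ lie in the same open quadrant as $\theta_1$, so the lemma applies at every step.

 Since the maps $F_n$ are increasing, $F_{N-1}\circ\cdots\circ F_1(\theta_1)$ never exceeds its initial value $\theta_N$. By (\ref{eq_free}), $G_1(\theta_1)\le\theta_1+k\pi$ along the path, and hence $J\le k$. At the end of the path, $G_1(\theta_1)=F_N(\vartheta_N)<\vartheta_N+\pi\le\theta_1+\pi$, and hence $J\le1$.
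\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_5} (iii)]
 Let $\Gamma$ be the path given by Lemma~\ref{lem_path}. Choose $\kappa\in(k-1,k)$ with $J_*\notin[\kappa,k]$. For each positive integer $m$, the function $J\circ\varphi_m$ equals $k$ at one end of $\Gamma$ and is at most $1<\kappa$ at the other. Hence $J(\varphi_m(U_m))=\kappa$ for some $U_m\in\Gamma$. By Lemma~\ref{lem_bound}, the solutions $\varphi_{m+t}(U_m)$, $t\ge-m$, are uniformly bounded. A subsequence converges locally uniformly to a solution $U(t)$ that is bounded on $\R$ and satisfies $J(U(t))\le k$ and $J(U(0))=\kappa$. On its $\alpha$-limit set, $J$ is a constant in $[\kappa,k]$. By (i) and the choice of $\kappa$, this set lies in $\M_k$. For $t\ge0$ we have $J(U(t))\le\kappa<k$, as required.
\end{proof}

\section{Discussion}

We have shown that the OV model with the function (\ref{eq_V}) carries an explicit Lyapunov function throughout the range (A). It agrees with the count of unstable modes at the uniform flow, and it counts the jams once they have developed. It yields a dichotomy for all solutions, a large-data criterion for convergence to the uniform flow, and a description of every nonconvergent solution in terms of moving free and congested arcs.

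The analysis depends on the two identities
\[
 \partial_hA=B'(w)A,\qquad 2\g^2(\tanh h-w)\,\partial_wA=BA-AB,
\]
together with the convexity of $f(\theta,w)$ in $w$. If $B$ were affine in $w$, then (\ref{eq_Lax}) would be an exact Lax equation and $J$ would be conserved. Convexity turns this conservation law into an inequality. The identities use the specific form of (\ref{eq_V}), and we make no claim for general sigmoidal OV functions.

Two questions remain open in this work. We have not proved that solutions of type (II) converge to traveling waves, or that the headways on their arcs approach universal values. Nor have we proved that almost every such solution ends with $k=1$. Theorem~\ref{thm_5} shows that each nonempty $\M_k$ with $k\ge2$ is unstable as a set, but it does not exclude a stable subset. Both questions are now reduced to the dynamics at a fixed jam number, where Lemma~\ref{lem_Floquet} provides canonical positions for the fronts.

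\end{document}
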